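\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{theorem}{section}
\numberwithin{definition}{section}
\newtheorem{problem}{Open Problem}

\DeclareMathOperator{\Prob}{Pr}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\GL}{GL}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{\,#1\,}{\,#2\,}_{\!q}}

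\begin{document}

\title{Random Changes of Basis\\ in Finite Field Matrix Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2016, Blackburn and Claridge introduced the Gamma channel, a model for random linear network coding with a random number of errors. They proved that its capacity is achieved by an input distribution that is uniform given the rank of the input matrix.

This paper gives a short proof of their theorem. We multiply the input on both sides by random invertible matrices. A single matrix identity then shows that the conditional entropy of the output is unchanged, while the entropy of the output cannot fall. No counting is involved, and no transition probability is computed. We also rederive their formula for the capacity, with a double sum in place of the sixfold sum on which it was based.
\end{abstract}

\section{Introduction}
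\label{sec:intro}

In network coding~\cite{ahlswede2000}, the nodes of a network may combine the packets that pass through them. When the packets are vectors over a finite field $\bF_q$ and the combinations are linear and random~\cite{ho2006}, the whole network behaves as a channel that accepts a matrix and returns a matrix, with one row for each packet. Silva, Kschischang and K\"otter~\cite{silva2010} studied channels of this kind, including the Additive Multiplicative Matrix Channel (AMMC), in which a random error matrix of fixed rank is added to the input.

Blackburn and Claridge~\cite{BC2019} allowed the rank of the error to vary. Their model uses the following notion from N\'obrega, Silva and Uch\^oa-Filho~\cite{Nobrega2013}. Here $\bF_q^{n\times m}$ is the set of $n\times m$ matrices over $\bF_q$, the subset $\bF_q^{n\times m,r}$ consists of those of rank~$r$, and $\GL(n,q)$ is the group of invertible $n\times n$ matrices. Bold letters denote random objects.

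\begin{definition}
The \emph{rank distribution} of a random matrix is the distribution of its rank. A random matrix in $\bF_q^{n\times m}$, or its distribution, is \emph{Uniform Given Rank (UGR)} if any two matrices of equal rank are equally likely.
\end{definition}

Thus each distribution on $\{0,1,\ldots,\min\{n,m\}\}$ is the rank distribution of exactly one UGR distribution.

\begin{definition}
Fix a distribution $\cR$ on $\{0,1,\ldots,\min\{n,m\}\}$. On input $\bX\in\bF_q^{n\times m}$, the \emph{Gamma channel} $\Gamma(\cR)$ returns
\[
\bY=\bA(\bX+\bB).
\]
Here $\bA$ is uniform on $\GL(n,q)$, the matrix $\bB\in\bF_q^{n\times m}$ is UGR with rank distribution $\cR$, and $\bX$, $\bA$, $\bB$ are independent.
\end{definition}

The AMMC is the case where $\cR$ is concentrated on one rank. The \emph{capacity} of the channel is the maximum of $I(\bX;\bY)=H(\bY)-H(\bY|\bX)$ over all input distributions. The maximum exists, because mutual information is continuous and the input distributions form a compact set.

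The main theorem of~\cite{BC2019}, Theorem~5.5 there, says that some UGR input achieves capacity, and moreover that any capacity-achieving input remains so when it is replaced by the UGR input with the same rank distribution. Our aim is a short proof of both statements, for all $q$, $n$, $m$ and $\cR$ (Theorem~\ref{thm:main}).

The proof in~\cite{BC2019} assembles four results: the input rank distribution determines the output rank distribution (Lemma~4.2); it determines $H(\bY|\bX)$ (Lemmas~5.1 and~5.2); UGR distributions have the largest entropy for their rank distribution (Lemma~5.3); and UGR inputs give UGR outputs (Lemma~5.4). The first and last of these are proved by calculations with the number of matrices $B$ for which $B$ and $X+B$ have prescribed ranks. In a later paper, Blackburn and Claridge~\cite[Lemma~5]{BC2022} give a more direct argument for the AMMC with inputs confined to a single rank. They observe that the transition probabilities are unchanged when input and output are multiplied by the same invertible matrices, and apply Gallager's theorem on symmetric channels~\cite[Theorem~4.5.2]{Gallager}. Once several input ranks are allowed the channel is in general not symmetric in Gallager's sense, and for that case they rely on~\cite{BC2019}.

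Our proof needs none of the four results, and no theorem on symmetric channels. It rests on the identity
\[
A(X+B)Q=(AP^{-1})(PXQ+PBQ),
\]
where $P$ and $Q$ are invertible. Choosing $P$ and $Q$ at random places an arbitrary input, its UGR counterpart and both of their outputs on one probability space, where the entropies can be compared at sight.

The underlying principle, that one should average an input over the symmetries of a channel, is standard and we make no claim to it. For multiplicative matrix channels it is used by Yang, Ho, Meng and Yang~\cite[Theorem~1]{Yang}, who show by calculation that each translate of an input distribution has the same mutual information, and then appeal to concavity. Their method could be combined with the invariance noted in~\cite{BC2022} to prove Theorem~\ref{thm:main}. Our argument is a probabilistic form of this idea, in which the identity above takes the place of the calculations and the only inequality is that conditioning does not increase entropy. The device of making a matrix UGR by random multiplication on both sides comes from~\cite[Theorem~2]{Nobrega2013}, where it is applied to the transfer matrix.

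Blackburn and Claridge use their theorem to write the capacity as an explicit maximum over rank distributions~\cite[Corollary~6.2]{BC2019}. This requires the number of error matrices of a given rank that lead to a given output row space, which they express as a sixfold sum by M\"obius inversion over pairs of subspaces~\cite[Theorem~7.3]{BC2019}. We keep their idea of M\"obius inversion but invert over one subspace only, and obtain a double sum (Lemma~\ref{lem:f1}) with a one-paragraph counting argument.

Section~\ref{sec:prelims} records the two elementary facts that we need, and Section~\ref{sec:UGR} proves the main theorem; that proof uses nothing from later sections. Section~\ref{sec:capacity} derives the capacity formula from a counting lemma, which is proved in Section~\ref{sec:counting}. We close in Section~\ref{sec:conclusion} with an extension and an open problem.

\section{Preliminaries on random matrices}
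\label{sec:prelims}

From information theory we need the following fact~\cite[Theorem~2.6.5]{CoverThomas}: if $\bS$ and $\bT$ are random variables taking finitely many values, then $H(\bS)\geq H(\bS|\bT)$, with equality exactly when they are independent. From linear algebra we need the following lemma, whose second part is~\cite[Theorem~2]{Nobrega2013}.

\begin{lemma}
\label{lem:scramble}
Let $\bM$ be a random matrix in $\bF_q^{n\times m}$.
\begin{enumerate}
\item[(a)] If $\bM$ is UGR, then $P\bM Q$ is distributed as $\bM$ for all fixed $P\in\GL(n,q)$ and $Q\in\GL(m,q)$.
\item[(b)] If $\bP\in\GL(n,q)$ and $\bQ\in\GL(m,q)$ are uniform, and $\bM$, $\bP$, $\bQ$ are independent, then $\bP\bM\bQ$ is UGR with the same rank distribution as $\bM$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $M\mapsto PMQ$ permutes the matrices of each rank. This gives~(a), and the claim about ranks in~(b). If $M_1$ and $M_2$ have equal rank, then $M_2=PM_1Q$ for some invertible $P$ and $Q$. Since $(P\bP,\bQ Q)$ is distributed as $(\bP,\bQ)$,
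\[
\Prob(\bP\bM\bQ=M_1)=\Prob(P\bP\bM\bQ Q=M_2)=\Prob(\bP\bM\bQ=M_2).\qedhere
\]
\end{proof}

\section{UGR inputs are optimal}
\label{sec:UGR}

This section proves the theorem of Blackburn and Claridge.

\begin{theorem}
\label{thm:main}
Replacing an input distribution for $\Gamma(\cR)$ by the UGR distribution with the same rank distribution never decreases the mutual information between input and output. In particular, if the original distribution achieves capacity then so does the UGR distribution, and hence some UGR distribution achieves capacity.
\end{theorem}
\begin{proof}
Let $\bX$ be any input, with output $\bY=\bA(\bX+\bB)$. Choose $\bP\in\GL(n,q)$ and $\bQ\in\GL(m,q)$ uniformly, independently of each other and of $(\bX,\bA,\bB)$, and put
\[
\bX^*=\bP\bX\bQ,\qquad \bY^*=\bY\bQ.
\]
By Lemma~\ref{lem:scramble}(b), $\bX^*$ is UGR with the rank distribution of $\bX$. Also
\begin{equation}
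\label{eq:identity}
\bY^*=(\bA\bP^{-1})(\bX^*+\bP\bB\bQ).
\end{equation}
Given any values of $\bX$, $\bP$ and $\bQ$, the pair $(\bA\bP^{-1},\bP\bB\bQ)$ is distributed as $(\bA,\bB)$, by Lemma~\ref{lem:scramble}(a). So the distribution of $\bY^*$ given $(\bX,\bP,\bQ)$ depends only on $\bX^*$, and is that of the output of $\Gamma(\cR)$ on input $\bX^*$.

Now right multiplication by a known invertible matrix is a bijection, and $(\bP,\bQ)$ is independent of $(\bX,\bY)$. Therefore
\begin{gather}
H(\bY^*|\bX^*)=H(\bY^*|\bX,\bP,\bQ)=H(\bY|\bX),\label{eq:noise}\\
H(\bY^*)\geq H(\bY^*|\bQ)=H(\bY).\label{eq:output}
\end{gather}
Subtracting \eqref{eq:noise} from \eqref{eq:output} gives $I(\bX^*;\bY^*)\geq I(\bX;\bY)$.
\end{proof}

The same construction yields Lemma~5.4 of~\cite{BC2019} as a by-product, and settles the case of equality.

\begin{corollary}
\label{cor:equality}
A UGR input to $\Gamma(\cR)$ has a UGR output. The replacement in Theorem~\ref{thm:main} leaves the mutual information unchanged if and only if the original output is UGR.
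\end{corollary}
\begin{proof}
By Lemma~\ref{lem:scramble}(b), $\bY^*=\bA(\bX+\bB)\bQ$ is UGR with the rank distribution of $\bY$. Every UGR input arises as $\bX^*$, so the first claim holds. If $\bY$ is UGR, it is distributed as $\bY^*$ and \eqref{eq:output} is an equality. Conversely, equality in~\eqref{eq:output} makes $\bY^*$ independent of $\bQ$. Conditioning on $\bQ$ being the identity matrix then shows that $\bY$ is distributed as $\bY^*$, and so is UGR.
\end{proof}

\section{Computing the channel capacity}
\label{sec:capacity}

In this section we recover the capacity formula of~\cite{BC2019}, beginning with the counting functions that appear in it.

We write $\row(M)$ for the row space of $M$, and $\qbinom{a}{b}$ for the number of $b$-dimensional subspaces of $\bF_q^a$. This number is $\prod_{i=0}^{b-1}(q^a-q^i)/(q^b-q^i)$ when $0\leq b\leq a$, and is zero otherwise. Once a basis of a $c$-dimensional space is fixed, the matrices with $a$ rows and that row space correspond to the $a\times c$ matrices with independent columns. Hence
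\[
|\bF_q^{a\times b,c}|=\qbinom{b}{c}\prod_{i=0}^{c-1}(q^a-q^i)
\]
when $0\leq c\leq\min\{a,b\}$, and $|\bF_q^{a\times b,c}|=0$ for all other integers $c$. We allow $a$ or $b$ to be zero, in which case there is a single matrix, of rank $0$. In particular, exactly $f_0(v)=\prod_{i=0}^{v-1}(q^n-q^i)$ matrices in $\bF_q^{n\times m}$ have a given row space of dimension $v\leq n$.

The next two lemmas are proved in Section~\ref{sec:counting}. The first is well known.

\begin{lemma}
\label{lem:sigma}
Fix a $b$-dimensional subspace of an $a$-dimensional space over $\bF_q$. The number of $c$-dimensional subspaces that meet it in dimension $d$ is
\[
\sigma(a,b;c,d)=q^{(b-d)(c-d)}\qbinom{b}{d}\qbinom{a-b}{c-d}.
\]
\end{lemma}

\begin{lemma}
\label{lem:f1}
Let $M\in\bF_q^{n\times m}$ have rank $u$, and let $V\subseteq\bF_q^m$ be a subspace of dimension $v$ that meets $\row(M)$ in dimension $d$. The number of matrices $B\in\bF_q^{n\times m,r}$ with $\row(M+B)=V$ is
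\[
f_1(u,v,d;r)=\sum_{j=0}^{v}\sum_{k=0}^{\min\{j,d\}}(-1)^{v-j}q^{\binom{v-j}{2}+j(u-k)}\,\sigma(v,d;j,k)\,\bigl|\bF_q^{(n-u+k)\times j,\;r-u+k}\bigr|.
\]
\end{lemma}

For example, when $q=n=m=u=v=d=2$ the formula gives $1$, $3$ and $2$ for $r=0$, $1$ and $2$. Taking $M$ to be the identity, these count the elements of $\GL(2,2)$ of order $1$, $2$ and $3$.

For the rest of this section, $u$, $v$ and $r$ run from $0$ to $\min\{n,m\}$, and $d$ runs from $\max\{0,u+v-m\}$ to $\min\{u,v\}$. Set
\[
p(u,v,d)=\sum_r\cR(r)\frac{f_1(u,v,d;r)}{|\bF_q^{n\times m,r}|}.
\]
As usual, a term of the form $0\log(x/0)$ is read as $0$.

\begin{corollary}
\label{cor:capacity}
The channel $\Gamma(\cR)$ has capacity
\[
\max_{\cR_{\bX}}\left\{\sum_v\cR_{\bY}(v)\log\frac{|\bF_q^{n\times m,v}|}{\cR_{\bY}(v)}-\sum_u\cR_{\bX}(u)\,h_u\right\},
\]
where $\cR_{\bX}$ ranges over the distributions on $\{0,1,\ldots,\min\{n,m\}\}$, and
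\begin{align*}
\cR_{\bY}(v)&=\sum_{u}\sum_{d}\cR_{\bX}(u)\,\sigma(m,u;v,d)\,p(u,v,d),\\
h_u&=\sum_{v}\sum_{d}\sigma(m,u;v,d)\,p(u,v,d)\log\frac{f_0(v)}{p(u,v,d)}.
\end{align*}
\end{corollary}
\begin{proof}
Suppose that a matrix $M$ of rank $u$ is sent, and let $V$ be as in Lemma~\ref{lem:f1}. The output has the same row space as $M+\bB$, and this is $V$ with probability $p(u,v,d)$. Matrices with equal row spaces differ by an invertible left factor, and $\bA$ is uniform, so each matrix with row space $V$ is received with probability $p(u,v,d)/f_0(v)$. By Lemma~\ref{lem:sigma}, there are $\sigma(m,u;v,d)$ spaces $V$ for each pair $(v,d)$. It follows that $H(\bY|\bX=M)=h_u$, and that an input with rank distribution $\cR_{\bX}$ has an output with rank distribution $\cR_{\bY}$.

By Theorem~\ref{thm:main} we need only maximise over UGR inputs. For these the output is UGR, by Corollary~\ref{cor:equality}. So the two sums in braces are $H(\bY)$ and $H(\bY|\bX)$.
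\end{proof}

All the numbers $\sigma$, $f_0$ and $p$ above can be found with a number of arithmetic operations polynomial in $\max\{n,m\}$. The expression in braces is concave in $\cR_{\bX}$, since $\cR_{\bY}$ is linear in $\cR_{\bX}$ and $-x\log x$ is concave. So, as in~\cite{BC2019}, finding the capacity is an explicit concave maximisation in $\min\{n,m\}+1$ variables.

\section{Proofs of the counting lemmas}
\label{sec:counting}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
Call the fixed subspace $U$. A subspace of the required kind meets $U$ in a space $T$, which can be chosen in $\qbinom{b}{d}$ ways, and has an image modulo $U$, which can be chosen in $\qbinom{a-b}{c-d}$ ways. Fix both, and fix a basis of the image. The subspaces with these data correspond bijectively to the ways of lifting the $c-d$ basis vectors to vectors modulo $T$, and each basis vector has $q^{b-d}$ lifts.
\end{proof}

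For Lemma~\ref{lem:f1} we use M\"obius inversion in the lattice of subspaces; see Bender and Goldman~\cite[Theorem~1 and \S5]{Bender1975}. This states that if $f$ and $g$ are real functions on the subspaces of $\bF_q^m$ with $g(V)=\sum_{W\subseteq V}f(W)$ for all $V$, then
\begin{equation}
\label{eq:mobius}
f(V)=\sum_{W\subseteq V}(-1)^{\dim V-\dim W}q^{\binom{\dim V-\dim W}{2}}g(W).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:f1}]
Put $U=\row(M)$. Let $f(W)$ count the matrices $B$ of rank $r$ with $\row(M+B)=W$, and let $g(W)$ count those with $\row(M+B)\subseteq W$. Then \eqref{eq:mobius} applies, and we need to find $g$.

Let $\dim W=j$ and $\dim(U\cap W)=k$, and write $s=u-k$. Multiplying $M$, $B$ and $W$ on the right by an invertible matrix, we may assume that $W$ is spanned by the first $j$ unit vectors. Deleting the first $j$ coordinates is then a linear map with kernel $W$, so it takes $U$ to a space of dimension $s$. Hence the last $m-j$ columns of $M$ span an $s$-dimensional subspace $S$ of $\bF_q^n$. The condition $\row(M+B)\subseteq W$ says precisely that the last $m-j$ columns of $B$ are the negatives of those of $M$. Such a matrix $B$ has rank $r$ if and only if the images of its first $j$ columns in $\bF_q^n/S$ span a space of dimension $r-s$. There are $|\bF_q^{(n-s)\times j,\,r-s}|$ choices for these images, and each of the $j$ images has $q^s$ lifts. So
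\[
g(W)=q^{js}\,\bigl|\bF_q^{(n-s)\times j,\;r-s}\bigr|.
\]

For $W\subseteq V$ we have $U\cap W=(U\cap V)\cap W$. By Lemma~\ref{lem:sigma}, each pair $(j,k)$ therefore accounts for $\sigma(v,d;j,k)$ terms of~\eqref{eq:mobius}. Collecting these terms gives the formula.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the optimality of UGR inputs for the Gamma channel follows from the identity~\eqref{eq:identity} and one application of the fact that conditioning does not increase entropy. Counting is needed only to evaluate the capacity, and there a single inversion over subspaces is enough.

The proof of Theorem~\ref{thm:main} uses only one property of the distribution of $\bA$, namely that $\bA P^{-1}$ is distributed as $\bA$ for each fixed $P\in\GL(n,q)$. By Lemma~\ref{lem:scramble}(a), every UGR matrix with $n$ columns has this property, whether or not it is square or of full rank. So the theorem and its proof hold unchanged for such transfer matrices, which model erasures alongside the errors. Taking $\bB=0$ recovers the optimality of UGR inputs in~\cite[Theorem~4]{Nobrega2013}.

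\begin{problem}
For which error distributions $\cR$ does a single input rank distribution attain the maximum in Corollary~\ref{cor:capacity}?
\end{problem}
Some condition is necessary: when $\bB$ is uniform on $\bF_q^{n\times m}$, the capacity is zero and every input is optimal.

\begin{thebibliography}{10}

\bibitem{ahlswede2000}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung.
\newblock Network information flow.
\newblock {\em IEEE Transactions on Information Theory}, 46(4):1204--1216, 2000.

\bibitem{Bender1975}
E.~A. Bender and J.~R. Goldman.
\newblock On the applications of M\"obius inversion in combinatorial analysis.
\newblock {\em The American Mathematical Monthly}, 82(8):789--803, 1975.

\bibitem{BC2019}
S.~R. Blackburn and J.~Claridge.
\newblock Finite-field matrix channels for network coding.
\newblock {\em IEEE Transactions on Information Theory}, 65(3):1614--1625, 2019.
\newblock Results are numbered as in arXiv:1601.06037, first posted in 2016.

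\bibitem{BC2022}
S.~R. Blackburn and J.~Claridge.
\newblock The capacity of a finite field matrix channel.
\newblock arXiv:2210.14100, 2022.

\bibitem{CoverThomas}
T.~M. Cover and J.~A. Thomas.
\newblock {\em Elements of Information Theory}, second edition.
\newblock John Wiley \& Sons, 2006.

\bibitem{Gallager}
R.~G. Gallager.
\newblock {\em Information Theory and Reliable Communication}.
\newblock John Wiley \& Sons, 1968.

\bibitem{ho2006}
T.~Ho, M.~M\'edard, R.~K\"otter, D.~R. Karger, M.~Effros, J.~Shi, and B.~Leong.
\newblock A random linear network coding approach to multicast.
\newblock {\em IEEE Transactions on Information Theory}, 52(10):4413--4430, 2006.

\bibitem{Nobrega2013}
R.~W. N\'obrega, D.~Silva, and B.~F. Uch\^oa-Filho.
\newblock On the capacity of multiplicative finite-field matrix channels.
\newblock {\em IEEE Transactions on Information Theory}, 59(8):4949--4960, 2013.
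\newblock Results are numbered as in arXiv:1105.6115.

\bibitem{silva2010}
D.~Silva, F.~R. Kschischang, and R.~K\"otter.
\newblock Communication over finite-field matrix channels.
\newblock {\em IEEE Transactions on Information Theory}, 56(3):1296--1305, 2010.

\bibitem{Yang}
S.~Yang, S.-W. Ho, J.~Meng, and E.-h. Yang.
\newblock Capacity analysis of linear operator channels over finite fields.
\newblock arXiv:1108.4257, 2011.

\end{thebibliography}
\end{document}
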